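\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Fermionic Zero Modes in Arbitrary Self-dual Vortex Backgrounds:
Optimal Mass Gap and Aharonov-Bohm Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider fermions in 5+1 dimensions coupled to an arbitrary self-dual $N$-vortex on a
non-compact two-dimensional extra space, for any fermion charge and any nonzero Yukawa coupling.
We construct the $N$ chiral zero modes and prove that the mass gap above them is smallest when
all the vortices coincide. The minimal gap is determined for large $N$, including the leading
coefficient. It tends to a constant, falls as $N^{-1/2}$, or is exponentially small, according as
the product of the two fermion charges is negative, zero or positive. Using the gap, we prove
that a zero mode encircled by other vortices acquires the Aharonov-Bohm phase, with an
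exponentially small error that is uniform in the vortex configuration.
\end{abstract}

\maketitle

\section{Introduction}

Fermions which get their mass from the Higgs field of a vortex have zero
modes~\cite{rossi,witten}, and the index of their Dirac operator is the winding
number~\cite{weinberg81}. In six dimensions these modes can serve as the generations of chiral
four-dimensional fermions~\cite{libanov}. Wang, Si, Liu and Duan~\cite{wang} studied them on a
self-dual vortex with a non-compact extra space. They found formal solutions when the Higgs field
depends on one coordinate or lies in the vacuum, and interpreted a phase factor in these solutions
as an Aharonov-Bohm phase. Their solutions are constant in one extra direction and so are not
normalizable. They also assume that the massive levels are separated from the zero modes.

Later work has described the zero modes of axially symmetric vortices of large winding
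number~\cite{gates} and the Berry connection over the vortex moduli space~\cite{collie,nagy}.
Massive fermion levels have been computed numerically for axially symmetric
strings~\cite{davis,ringeval}. For one special choice of couplings the fermion masses equal the
frequencies of the bosonic shape modes. The lowest of these was found numerically to increase as
two vortices separate~\cite{flow}. The rigorous results include coercivity and stability
estimates without optimal constants~\cite{stuart,halavati}, the spectral theory of the single
vortex~\cite{luhrmann}, and the existence of a shape mode in the gauged $CP^1$
model~\cite{gavrea}. To our knowledge the configuration with the smallest gap has not been
determined rigorously for any $N\ge2$, even in the bosonic case. We determine it for all $N$ and
all fermion couplings. The resulting uniform gap allows us to prove the Aharonov-Bohm effect for
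normalizable zero modes in a general background.

In section II we show that the magnetic flux is most concentrated when the vortices coincide.
In section III we construct the zero modes. Section IV contains the optimal bound on the mass gap,
Eq.~(\ref{main}), and section V the Aharonov-Bohm phase, Eq.~(\ref{AB}). In section VI the minimal
gap is evaluated in three cases which cover all charges. The last section is a short conclusion.

\section{Self-dual vortex on the extra space}

The space-time is the flat product $M^4\times R^2$. We write $z=x^4+ix^5$ and $r=|z|$, and
$\Delta=4\partial\bar\partial$ is the Laplacian on $R^2$. At critical coupling the Abelian Higgs
Lagrangian is
\begin{equation}
\mathcal L_V=-\frac1{4e^2}F_{MN}F^{MN}+v^2(D^M\phi)^\dagger D_M\phi
-\frac{e^2v^4}{2}(|\phi|^2-1)^2 .
\end{equation}
We choose units with $2e^2v^2=1$. On a field of charge $p$ the covariant derivative is
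$D_M=\partial_M-ipA_M$, and $\phi$ has charge one. With $D_\pm=D_4\pm iD_5$ and $B=F_{45}$, the
self-dual equations are
\begin{equation}\label{bogo}
D_+\phi=0,\qquad B=\tfrac12(1-|\phi|^2).
\end{equation}

We use the following theorem of Taubes~\cite{jaffe}. For every list $Z=(z_1,\dots,z_N)$ of
$N\ge1$ points, repetitions allowed, Eq.~(\ref{bogo}) has a smooth finite-energy solution with
exactly these zeros, unique up to gauge. It satisfies $|\phi|<1$ and $\int B=2\pi N$, and
$1-|\phi|^2$ and $D\phi$ decay exponentially. We write it as
\begin{equation}
\phi=Pe^{-\sigma},\qquad P=\prod_{k}(z-z_k),\qquad A_4+iA_5=2i\bar\partial\sigma,\qquad
B=\Delta\sigma .
\end{equation}
Then $A=O(1/r)$, and $D_+=2e^{-p\sigma}\bar\partial e^{p\sigma}$ on fields of charge $p$. The
real function $\sigma$ solves an analytic elliptic equation and is therefore real analytic. The
positive function $u=-\ln|\phi|^2$ obeys
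\begin{equation}\label{taubes}
\Delta u=1-e^{-u}-4\pi\sum_k\delta^2(z-z_k).
\end{equation}
A subscript $N$, as in $\phi_N$, $\sigma_N$, $u_N$, $B_N$, refers to the solution with all $N$
zeros at the origin. By uniqueness $u_N$ is radial. Integrating Eq.~(\ref{taubes}) over discs
shows that it is strictly decreasing.

We first bound $|\phi|$ uniformly in $Z$. Let $\bar u=N^{-1}\sum_ku_N(|z-z_k|)$. The functions
$u-u_1(|z-z_k|)$ and $\bar u-u$ vanish at infinity, and at the zeros they are smooth or tend to
$+\infty$. By Eq.~(\ref{taubes}) and the convexity of $e^{-u}$, each is superharmonic wherever it
is negative. Hence both are nonnegative, and
\begin{equation}\label{pointwise}
|\phi_N|\big(\dist(z,Z)\big)\le|\phi(z)|\le|\phi_1|\big(\dist(z,Z)\big)\le C\,\dist(z,Z).
\end{equation}

Next we compare the flux of the general solution with that of $\phi_N$, by the symmetrization
method of Talenti and V\'azquez~\cite{talenti}. A real analytic function has finitely many
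critical values on a compact set~\cite{soucek}. So the area $\mu(t)$ of $\{u>t\}$ is continuous,
strictly decreasing and piecewise smooth. Let $u^*(s)$, $0<s<\infty$, be its inverse. Since $B$
is an increasing function of $u$, the largest flux through a set of area $s$ is
\begin{equation}
F(s)=\int_0^s\tfrac12\big(1-e^{-u^*(s')}\big)\,ds'.
\end{equation}
In particular $F_N(\pi r^2)=2\pi r\sigma_N'(r)$. At a regular value $t$, the isoperimetric and
Cauchy-Schwarz inequalities and Eq.~(\ref{taubes}) give
\begin{equation}\label{iso}
4\pi\mu\le\Big(\oint_{u=t}dl\Big)^2\le\oint_{u=t}\frac{dl}{|\nabla u|}\oint_{u=t}|\nabla u|\,dl
=|\mu'|\,\big(4\pi N-2F(\mu)\big).
\end{equation}
This means $2\pi s\,du^*/ds\ge F-2\pi N$, with equality for $u_N$. Put $X=F-F_N$ and
$Y=u^*-u_N^*$. Then
\begin{equation}\label{XY}
2\pi sY'\ge X,\qquad X'=\tfrac12\big(e^{-u_N^*}-e^{-u^*}\big),\qquad X(0)=X(\infty)=0,
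\end{equation}
and $X'$ is $Y$ times a positive continuous function.

Suppose that $X\ge0$ somewhere in $(0,\infty)$. Then $X$ attains its maximum at an interior point
$s_0$, where $Y(s_0)=0$. If $X(s_0)>0$, then $Y$ and hence $X$ increase to the right of $s_0$,
which is impossible. So $X(s_0)=0$ and $X\le0$. Integrating Eq.~(\ref{XY}) twice from $s_0$, in
either direction, gives $|X(s)|\le C\,\big|\int_{s_0}^s|X|\big|$ on compact intervals. Gronwall's
inequality yields $X\equiv0$, and so $Y\equiv0$. Equality then holds in Eq.~(\ref{iso}), and the
sets $\{u>t\}$ are discs. They contain all the $z_k$ and their area tends to zero, so the zeros
coincide. We have proved that
\begin{equation}\label{flux}
\int_\Omega B\le F_N(|\Omega|)\qquad\text{for every set $\Omega$ of area }0<|\Omega|<\infty,
\end{equation}
\emph{and the inequality is strict unless all the vortices coincide.}

\section{Fermionic zero modes in the vortex background}

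The Yukawa term $g\phi\Psi^\dagger\Psi$ of Ref.~\cite{wang} is not gauge invariant. We use its
standard invariant counterpart~\cite{witten,libanov}, with two six-dimensional Weyl spinors
$\Psi_+$ and $\Psi_-$ of opposite chirality and of charges $q+1$ and $q$:
\begin{equation}
\mathcal L=i\bar\Psi_+\Gamma^MD_M\Psi_++i\bar\Psi_-\Gamma^MD_M\Psi_-
-g\big(\phi\bar\Psi_+\Psi_-+\bar\phi\,\bar\Psi_-\Psi_+\big).
\end{equation}
Here $q$ is any real number and $g>0$ is the bulk fermion mass. Take
$\Gamma^\mu=\gamma^\mu\otimes1$, $\Gamma^{4,5}=i\gamma^5\otimes\tau_{1,2}$ and
$\Gamma^7=\gamma^5\otimes\tau_3$, where $\tau_i$ are the Pauli matrices. Write the $\gamma^5=1$
part of $\Psi_++\Psi_-$ as $(b,-a)$, put $\Theta=(a,b)$, and call the $\gamma^5=-1$ part
$\Theta_L$. In both doublets $\Theta$ and $\Theta_L$ the first component has charge $q$ and the
second has charge $q+1$. The Dirac equation becomes $i\gamma^\mu\partial_\mu\Theta_L=\cD\Theta$
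and $i\gamma^\mu\partial_\mu\Theta=\cD^\dagger\Theta_L$, with
\begin{equation}
\cD=\begin{pmatrix}-D_-&g\bar\phi\\-g\phi&D_+\end{pmatrix},\qquad
\cD^\dagger=\begin{pmatrix}D_+&-g\bar\phi\\g\phi&-D_-\end{pmatrix}.
\end{equation}
These operators act in $L^2(R^2)$, and their domain is the Sobolev space $\mathcal H^1$. The map
$(a,b)\to(\bar b,\bar a)$ replaces $q$ by $-1-q$, so we may assume $q\ge-\frac12$.

As in Weinberg's analysis of the bosonic modes~\cite{weinberg79}, the equation $D_+\phi=0$
removes the off-diagonal entries of $\cD\cD^\dagger$:
\begin{equation}\label{diag}
\cD\cD^\dagger=\begin{pmatrix}H_q(g^2)&0\\0&\overline{H_{-1-q}(g^2)}\end{pmatrix},\qquad
H_p(\kappa)=-D_-D_++\kappa|\phi|^2=-D_iD_i-pB+\kappa|\phi|^2 .
\end{equation}
The operator $H_p$ acts on fields of charge $p$, and the bar denotes complex conjugation. Let
$\lambda(p,\kappa)$ be the bottom of the spectrum of $H_p(\kappa)$, for $\kappa>0$. Since $A$ and
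$B$ vanish at infinity, the essential spectrum is $[\kappa,\infty)$. The form
$\|D_+f\|^2+\kappa\|\phi f\|^2$ vanishes only for $f=0$, so $\lambda>0$. The nonzero spectra of
$\cD^\dagger\cD$ and $\cD\cD^\dagger$ agree. Hence the four-dimensional mass gap $m(Z)$ is given by
\begin{equation}\label{gap}
m(Z)^2=\min\{\lambda(q,g^2),\ \lambda(-1-q,g^2)\}>0 .
\end{equation}
There are no left-handed zero modes. The orthogonal projector on the right-handed ones is
$\Pi=1-\cD^\dagger(\cD\cD^\dagger)^{-1}\cD$.

We now list the zero modes. Let $\cD\Theta=0$, so that $\Theta$ is smooth. The second row reads
$2\bar\partial(e^{(q+1)\sigma}b)=gPe^{q\sigma}a$. On a disc containing $Z$ choose a smooth $w$
with $2\bar\partial w=ge^{q\sigma}a$. Then $e^{(q+1)\sigma}b-Pw$ is holomorphic. Dividing it by
$P$, we find a unique polynomial $Q$ of degree less than $N$ such that
\begin{equation}\label{Q}
\big(e^{(q+1)\sigma}b-Q\big)/P\quad\text{is smooth.}
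\end{equation}
If $Q=0$, then $f=b/(g\phi)$ is smooth and lies in $\mathcal H^1$, and
$\Theta=(D_+f,g\phi f)=\cD^\dagger(f,0)$. Thus $\Theta$ is orthogonal to every zero mode, and so
$\Theta=0$.

Conversely, take any such $Q$ and a smooth compactly supported $\zeta$ equal to one near $Z$. Put
\begin{equation}
\xi_Q=\Big(\frac{2Qe^{-q\sigma}\bar\partial\zeta}{gP},\ \zeta Qe^{-(q+1)\sigma}\Big).
\end{equation}
The second component of $\cD\xi_Q$ vanishes. By Eq.~(\ref{diag}),
\begin{equation}\label{modes}
\Theta_Q=\Pi\xi_Q=\xi_Q-(D_+f_Q,\ g\phi f_Q),\qquad f_Q=H_q(g^2)^{-1}(\cD\xi_Q)_1 .
\end{equation}
Since $f_Q$ is smooth, this zero mode satisfies Eq.~(\ref{Q}) with the given $Q$. Therefore
\emph{for every $Z$, $q$ and $g$ the normalizable zero modes are exactly the $\Theta_Q$ with
$\deg Q<N$.} Their number $N$ is the known index~\cite{weinberg81}.

The gap controls their localization, by the argument of Combes and Thomas~\cite{combes}. Let
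$\omega$ be real, bounded and Lipschitz, with $|\nabla\omega|\le m(Z)/2$. Then
$e^\omega\cD e^{-\omega}=\cD+M$, where $M$ is a matrix function with $\|M\|\le m(Z)/2$. For $\xi$
of compact support put $\Upsilon=e^\omega(\cD\cD^\dagger)^{-1}\cD\xi$. We have
\begin{equation}
e^\omega\Pi\xi=e^\omega\xi-(\cD^\dagger-M^\dagger)\Upsilon,\qquad
\|M^\dagger\Upsilon\|\le\tfrac12\|\cD^\dagger\Upsilon\| ,
\end{equation}
and $e^\omega\Pi\xi$ is orthogonal to $(\cD^\dagger+M^\dagger)\Upsilon$. The real part of this
orthogonality relation gives
$\frac34\|\cD^\dagger\Upsilon\|^2\le\frac32\|\cD^\dagger\Upsilon\|\,\|e^\omega\xi\|$. Hence
\begin{equation}\label{CT}
\|e^\omega\Pi\xi\|\le4\|e^\omega\xi\| .
\end{equation}
By monotone convergence this also holds for $\omega$ unbounded above. All zero modes are thus
exponentially localized.

\section{Mass gap in the vortex background}

We compare $\lambda(p,\kappa)$ with its value $\lambda_N(p,\kappa)$ for coincident vortices.
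Negative charges can be reduced to positive ones. For $p<0$ we have
$\|D_+f\|^2=\|D_-f\|^2+|p|\int(1-|\phi|^2)|f|^2$, that is,
$H_p(\kappa)=|p|+\overline{H_{|p|}(\kappa-|p|)}$. Using $|\phi|<1$, we get for $p<0$
\begin{equation}\label{negative}
\lambda(p,\kappa)=\begin{cases}\kappa,&\kappa\le|p|,\\
|p|+\lambda(|p|,\kappa-|p|),&\kappa>|p|.\end{cases}
\end{equation}

Now let $p\ge0$. There is always an eigenvalue below $\kappa$, as is familiar for Pauli
operators~\cite{weidl}. Indeed, for $f=e^{-p\sigma}\zeta$,
\begin{equation}
\langle f,(H_p-\kappa)f\rangle=\int e^{-2p\sigma}\big(|\nabla\zeta|^2-2\kappa B\zeta^2\big).
\end{equation}
Since $e^{-2p\sigma}$ is bounded, this is negative for logarithmic cut-offs $\zeta\uparrow1$ with
$\|\nabla\zeta\|\to0$.

Let $f$ be an eigenfunction with eigenvalue $\lambda=\lambda(p,\kappa)\in(0,\kappa)$. It is
complex, and ordinary rearrangement would lose the effect of the gauge field. We use an idea of
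Erd\H{o}s, who treated a constant magnetic field in a bounded domain~\cite{erdos}: a level curve
of $|f|$ feels the flux that it encloses. In our problem the field and the potential both vary
with $Z$, and Eq.~(\ref{flux}) will control the two together.

The function $f$ is real analytic and tends to zero at infinity. Let $\mu(t)$ now be the area of
$\Omega_t=\{|f|>t\}$. As in section II, it is continuous, strictly decreasing and piecewise
smooth. Let $\rho(r)>0$ be the decreasing radial function with the same distribution as $|f|$, so
that $\rho(r)=t$ when $\pi r^2=\mu(t)$. By Eq.~(\ref{flux}),
\begin{equation}\label{potential}
\int B|f|^2=\int_0^\infty 2t\,dt\int_{\Omega_t}B\ \le\ \int B_N\rho^2 ,
\end{equation}
with strict inequality unless the vortices coincide. At a regular value $t$, the first two
inequalities of Eq.~(\ref{iso}), applied to $|f|$, give
\begin{equation}
T\equiv\oint_{\partial\Omega_t}\big|\nabla|f|\big|\,dl\ \ge\ \frac{4\pi\mu}{|\mu'|}
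=2\pi r|\rho'(r)|\equiv T_* .
\end{equation}

Where $f\ne0$, write locally $f=|f|e^{i\theta}$ and put
$V=(pA_5-\partial_5\theta,\ \partial_4\theta-pA_4)$. The field $V$ is single-valued, and
\begin{equation}
|D_+f|=\big|\nabla|f|+|f|V\big|,\qquad \nabla\cdot V=pB .
\end{equation}
There are no zeros of $f$ in $\Omega_t$, so the outward flux of $V$ through $\partial\Omega_t$ is
exactly $p\int_{\Omega_t}B$. Taking normal components and using Eq.~(\ref{flux}) again,
\begin{equation}
\oint_{\partial\Omega_t}|D_+f|\,dl\ \ge\ T-tp\int_{\Omega_t}B\ \ge\ T-tpF_N(\mu).
\end{equation}
We write $x_\pm=\max(\pm x,0)$. The Cauchy-Schwarz inequality and $T\ge T_*$ give
\begin{equation}
\oint_{\partial\Omega_t}\frac{|D_+f|^2}{|\nabla|f||}\,dl\ \ge\
T\Big(1-\frac{tpF_N}{T}\Big)_+^2\ \ge\ T_*\Big(1-\frac{tpF_N}{T_*}\Big)_+^2 .
\end{equation}
Integrate over $t$, using the coarea formula and $F_N=2\pi r\sigma_N'$. With
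$h=e^{p\sigma_N}\rho$ we obtain
\begin{equation}\label{kinetic}
\|D_+f\|^2\ge\int\big(|\rho'|-p\sigma_N'\rho\big)_+^2\,d^2x
=\int e^{-2p\sigma_N}(h')_-^2\,d^2x .
\end{equation}
Since $\kappa|\phi|^2=\kappa-2\kappa B$ and $\|f\|=\|\rho\|$, Eqs.~(\ref{potential}) and
(\ref{kinetic}) combine to
\begin{equation}\label{chain}
0=\langle f,(H_p-\lambda)f\rangle\ \ge\
\int e^{-2p\sigma_N}\Big[(h')_-^2+\big(\kappa|\phi_N|^2-\lambda\big)h^2\Big]d^2x .
\end{equation}

The right side contains only the negative part of $h'$, so it is not yet the energy of a trial
function. But $\kappa|\phi_N|^2-\lambda$ changes sign exactly once, from negative to positive, at
some radius $r_0$. Define
\begin{equation}
\tilde h(r)=\Big(h(r_0)-\int_{r_0}^r(h')_-\,dr'\Big)_+ .
\end{equation}
Then $|\tilde h'|\le(h')_-$. Moreover $\tilde h\ge h$ for $r<r_0$, and $0\le\tilde h\le h$ for
$r>r_0$. Replacing $h$ by $\tilde h$ therefore does not increase either term in
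Eq.~(\ref{chain}). The function $\tilde h$ is bounded, because $(h')_-\le e^{p\sigma_N}|\rho'|$.
So $\tilde f=e^{-p\sigma_N}\tilde h$ is a nonzero element of $\mathcal H^1$. In the coincident
background $|D_+\tilde f|=e^{-p\sigma_N}|\tilde h'|$, and hence
$\langle\tilde f,(H_p-\lambda)\tilde f\rangle\le0$ there. This proves
\begin{equation}\label{FK}
\lambda(p,\kappa)\ge\lambda_N(p,\kappa),
\end{equation}
with strict inequality unless the vortices coincide. Applied to the coincident vortex itself, the
argument shows that it has a ground state $e^{-p\sigma_N}h(r)$ with $h$ nonnegative and
non-increasing.

Equation (\ref{negative}) extends Eq.~(\ref{FK}) to $p<0$, with the same equality case whenever
$\lambda<\kappa$. Let $m_N$ be the gap of the coincident vortex. From Eq.~(\ref{gap}) we arrive at
our main result. \emph{For all $N\ge1$, $q\ge-\frac12$, $g>0$ and all vortex positions,}
\begin{equation}\label{main}
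m(Z)\ge m_N>0 .
\end{equation}
\emph{If $g^2\le-q$, then $m(Z)=g$ for every $Z$. Otherwise $m(Z)<g$ is the mass of a bound
state, and equality holds in Eq.~(\ref{main}) if and only if all the vortices coincide.}

For $q=0$ and $g=1$, the positive spectrum of the bosonic fluctuation operator is also that of
Eq.~(\ref{diag})~\cite{weinberg79,flow}. So for every $N$ the lowest shape-mode frequency takes
its minimum exactly at the axially symmetric vortex.

\section{Aharonov-Bohm phase of the zero modes}

Let a set $Z_0$ of $N_0$ vortices stay at rest. Let the others move along $C^1$ paths $z_k(t)$,
$0\le t\le1$, with $P(z,1)=P(z,0)$. They may collide or be permuted. Denote by $\Gamma$ the union
of their paths and by $\ell=\int_0^1\sum_k|\dot z_k|\,dt$ the total length. The integer
\begin{equation}
\nu(z)=\frac1{2\pi i}\int_0^1\frac{\dot P}{P}\,dt,\qquad z\notin\Gamma,
\end{equation}
is the total winding number of the paths around $z$. We assume that
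$L=\dist(Z_0,\Gamma)\ge3$ and that $\nu(z)$ takes a single value $\nu$ on $Z_0$. In this section
$C$ denotes constants which depend only on $N$, $q$ and $g$, and
\begin{equation}
c=\tfrac12\min\big\{m_N,\ \lambda_N(0,1)^{1/2}\big\}.
\end{equation}

The background depends smoothly on the $z_k$. To see this, write
$2\sigma=\sum_k\ln(1+|z-z_k|^2)+\tilde\sigma$. Equation (\ref{bogo}) becomes a smooth equation for
$\tilde\sigma\in\mathcal H^s$, $s\ge2$. Its linearization $\Delta-|\phi|^2=-H_0(1)$ is invertible,
so the implicit function theorem applies. Following Samols~\cite{samols}, put
\begin{equation}
\eta_k=-\frac{\partial u}{\partial z_k}=-\frac1{z-z_k}-2\frac{\partial\sigma}{\partial z_k},\qquad
\eta=\sum_k\dot z_k\eta_k .
\end{equation}
The function $\eta_k$ is square integrable at infinity and solves $H_0(1)\eta_k=0$ for $z\ne z_k$.

The gauge along the path is fixed by Gauss's law. Let $\hat\phi=e^{i\chi}\phi$ and
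$\hat A=A+\nabla\chi$, where $\chi|_{t=0}=0$ and $\dot\chi=\mathrm{Im}(\eta-\dot P/P)$, a smooth
function of $z$. Since $\dot\sigma=\mathrm{Re}(\dot P/P-\eta)$, we find, away from $Z$,
\begin{equation}\label{velocity}
\partial_t\hat\phi=\eta\hat\phi,\qquad \partial_t(\hat A_4+i\hat A_5)=-2i\bar\partial\eta .
\end{equation}
These fields satisfy Gauss's law in the temporal gauge,
$\partial_i\partial_t\hat A_i=|\phi|^2\,\mathrm{Im}\,\eta$. Let $\cD(t)$ be the Dirac operator
built from them. The adiabatic transport of a zero mode $\Theta$~\cite{kato} is the family
$\Xi(t)\in\ker\cD(t)$ with $\Xi(0)=\Theta$ and $\dot\Xi\perp\ker\cD(t)$. Returning to the original
gauge at $t=1$ defines the holonomy
\begin{equation}\label{hol}
U\Theta=\mathrm{diag}\big(e^{-iq\chi(1)},e^{-i(q+1)\chi(1)}\big)\,\Xi(1).
\end{equation}

We first estimate the velocity (\ref{velocity}). Let $\zeta_k$ be a translate of a fixed smooth
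cut-off, equal to one near $z_k$ and supported in $|z-z_k|<1$. The function
$w_k=\eta_k+\zeta_k/(z-z_k)$ is smooth. By Eq.~(\ref{pointwise}), $H_0(1)w_k$ is bounded by $C$,
and it is supported in the same disc. For bounded $\omega$ with $|\nabla\omega|\le c$,
Eq.~(\ref{FK}) gives
\begin{equation}
\mathrm{Re}\langle e^{2\omega}w_k,H_0w_k\rangle
=\langle e^\omega w_k,(H_0-|\nabla\omega|^2)e^\omega w_k\rangle
\ge\tfrac34\lambda_N(0,1)\|e^\omega w_k\|^2 .
\end{equation}
Letting $\omega\uparrow c|z-z_k|$, we get $\|e^{c|z-z_k|}w_k\|\le C$. Interior elliptic estimates
on unit discs, where the potential is at most one, then give
$|w_k|+|\nabla w_k|\le Ce^{-c|z-z_k|}$. Put $E(z)=e^{-c\,\dist(z,\Gamma)}$. Using
Eq.~(\ref{pointwise}) once more, the matrix function $\dot\cD$ obeys
\begin{equation}\label{Ddot}
|\dot\cD(z)|\le CE(z)\sum_k|\dot z_k| .
\end{equation}
Also $|\chi(1)+2\pi\nu(z)|\le C\ell E(z)$ where $\dist(z,\Gamma)\ge1$. So at every
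$z\notin\Gamma$ both phases in Eq.~(\ref{hol}) differ from $e^{2\pi iq\nu(z)}$ by at most
$C(1+\ell)E(z)$.

Next we estimate the transport. Let $G=\cD^\dagger(\cD\cD^\dagger)^{-1}$. By Eq.~(\ref{main}),
$\|G\|\le1/m_N$ along the whole path. Differentiating $\cD\Xi=0$ gives $\dot\Xi=-G\dot\cD\,\Xi$.
Since $G^\dagger\Xi=0$, this can be written as $\dot\Xi=K\Xi$ with the anti-Hermitian operator
$K=\dot\cD^\dagger G^\dagger-G\dot\cD$. Consequently
\begin{equation}
\|\Xi(1)-\Theta\|\le\int_0^1\|K\Theta\|\,dt
\le\int_0^1\Big(\frac{\|\dot\cD\Theta\|}{m_N}
+\frac{\|\dot\cD\|\,\|\cD(t)\Theta\|}{m_N^2}\Big)dt .
\end{equation}
We insert $\cD(t)\Theta=\int_0^t\dot\cD\Theta\,dt'$ and use Eq.~(\ref{Ddot}). For every zero mode
we obtain
\begin{equation}\label{ABgeneral}
\big\|U\Theta-e^{2\pi iq\nu(z)}\Theta\big\|\le C(1+\ell)^2\,\|E\Theta\| .
\end{equation}

Finally, we say that $\Theta_Q$ is attached to $Z_0$ if $Q$ is divisible by $\prod(z-z_k(0))$,
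the product being over the moving vortices. These modes form a space of dimension $N_0$. For such
a mode $\Theta=(a,b)$, Eq.~(\ref{Q}) shows that $f=b/(g\phi)$ is smooth outside $Z_0$, and there
$\Theta=(D_+f,g\phi f)$. Let $\zeta=\min\{1,(2-\dist(z,Z_0))_+\}$ and
\begin{equation}
\xi=\Theta-\cD^\dagger\big((1-\zeta)f,0\big)=\zeta\Theta+(2f\bar\partial\zeta,0).
\end{equation}
Then $\Pi\xi=\Theta$, and $\xi$ is supported within distance 2 of $Z_0$. On the support of
$\nabla\zeta$ we have $\dist(z,Z)\ge1$, so Eq.~(\ref{pointwise}) gives $\|\xi\|\le C\|\Theta\|$.
Equation (\ref{CT}) now yields $\|e^{c\,\dist(z,Z_0)}\Theta\|\le C\|\Theta\|$. Because
$\dist(z,Z_0)+\dist(z,\Gamma)\ge L$, it follows that $\|E\Theta\|\le Ce^{-cL}\|\Theta\|$. The same
bound holds for the part of $\Theta$ in the region $\dist(z,Z_0)\ge L$, and outside that region
$\nu(z)=\nu$. From Eq.~(\ref{ABgeneral}), \emph{every zero mode attached to $Z_0$ satisfies}
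\begin{equation}\label{AB}
\big\|U\Theta-e^{2\pi iq\nu}\Theta\big\|\le C(1+\ell)^2e^{-cL}\,\|\Theta\| ,
\end{equation}
\emph{with $C$ and $c>0$ depending only on $N$, $q$ and $g$.}

The factor $e^{2\pi iq\nu}$ is the Aharonov-Bohm phase expected for a fractional charge near a
string~\cite{alford}. Equation (\ref{AB}) establishes it for the exact zero modes, with no
condition on the separations within either group of vortices. The phase is gauge invariant, and
it is trivial when $q$ is an integer.

\section{Three situations}

By Eq.~(\ref{main}), the smallest gap over all backgrounds is given by a radial problem. We now
solve it for $N\to\infty$ at fixed couplings, and $\sim$ means that the ratio tends to one. The
large-$N$ profile of the vortex is known from the expansion of Penin and
Weller~\cite{penin,gates}; see also Ref.~\cite{avadanei} for a rigorous study of giant vortices.
We derive the bounds that we need.

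Put $y=r^2/4$ and $n(y)=|\phi_N|^2$, and let $I(y)=\int_0^yn\,dy'$ and
$S(y)=\int_0^yI\,dy'/y'$. Primes now denote $y$-derivatives, and we write $u$ for $u_N$. Equation
(\ref{taubes}) reads $(yu')'=1-n$, and it integrates to
\begin{equation}\label{profile}
yu'=y-N-I,\qquad n=e^{-\gamma_N}(y/N)^Ne^{N-y+S},\qquad 2\sigma_N=y-S+\text{const},
\end{equation}
with the constant $\gamma_N=u(N)+S(N)>0$. For $y\le N$ we have $n'\ge n(N-y)/y$. Integrating this,
and using $S(y)=\int_0^yn(y')\ln(y/y')\,dy'$ with $\ln(y/y')\le(N-y')/y'$, we find
\begin{equation}\label{core}
0\le S\le n\le e^{-(N-y)^2/2N}\qquad(y\le N).
\end{equation}

To find $\gamma_N$, consider $\mathcal E=\frac12yu'^2-u+1-e^{-u}$. It vanishes at infinity and
obeys $\mathcal E'=-\frac12u'^2$. Since $|u'|$ is decreasing,
$0\le\mathcal E\le\frac12|u'|u$. At $y_1=N-N^{3/5}$, Eq.~(\ref{core}) shows that $n$, $I$ and $S$
are smaller than any power of $1/N$. Hence at $y_1$
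\begin{equation}
\tfrac12yu'^2=\tfrac12N^{1/5}+O(N^{-1/5}),\qquad u=\gamma_N+\tfrac12N^{1/5}+O(N^{-1/5}),
\end{equation}
and $\mathcal E=1-\gamma_N+O(N^{-1/5})$. The lower bound on $\mathcal E$ shows that $\gamma_N$ is
bounded. The upper bound is then $O(N^{-1/5})$, so $\gamma_N\to1$.

\subsection{Case I: charges of the same sign, $q>0$}

Let $p>0$ and $W=e^{-p(y-S)}$, so that $e^{-py}\le W\le1$. By section IV,
\begin{equation}\label{rayleigh}
\lambda_N(p,\kappa)=\min_h\frac{\int_0^\infty W(yh'^2+\kappa nh^2)\,dy}{\int_0^\infty Wh^2\,dy}.
\end{equation}
For $y\ge N$, Eq.~(\ref{profile}) and $n<1$ give $W\le e^{p\gamma_N-pN}(N/y)^{pN}$. So
$\int_N^\infty W\,dy=O(e^{-pN})$, which is $o((1+p)^{-N})$. Since $p/(1+p)<\ln(1+p)<p$, we can fix
$\beta$ with
\begin{equation}
\frac1{1+p}<\beta<\frac{\ln(1+p)}{p}<1 .
\end{equation}
By Eq.~(\ref{core}), $S\le1$ on $[0,N]$ and $S\to0$ uniformly on $[0,\beta N]$. The density
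$y^Ne^{-(1+p)y}$ concentrates at $y/N=1/(1+p)<\beta$. Using Stirling's formula, we get
\begin{equation}\label{integrals}
\int_0^\infty W\,dy\to\frac1p,\qquad
\int_0^\infty Wn\,dy\sim\frac{e^{N-\gamma_N}N!}{N^N(1+p)^{N+1}}
\sim\frac{e^{-1}\sqrt{2\pi N}}{(1+p)^{N+1}} .
\end{equation}
Both integrals are asymptotically carried by $[0,\beta N]$. The trial function $h=1$, which is
admissible for $pN>1$, gives $\lambda_N=O(\sqrt N(1+p)^{-N})$.

Now let $h$ be the non-increasing minimizer, with $h(0)=1$. It satisfies
\begin{equation}
yWh'=\int_0^yW(\kappa n-\lambda_N)h\,dy'\ge-\lambda_Ny .
\end{equation}
Thus $0\le1-h(y)\le\lambda_Ne^{py}/p$. By the choice of $\beta$, this tends to zero uniformly on
$[0,\beta N]$. Testing the eigenvalue equation against the constant function gives
$\lambda_N\int Wh=\kappa\int Wnh$. We may replace $h$ by one in both integrals, and so
\begin{equation}\label{asym}
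\lambda_N(p,\kappa)\sim\kappa\,e^{-1}\sqrt{2\pi N}\,\frac{p}{(1+p)^{N+1}}\qquad(p>0).
\end{equation}
The other level in Eq.~(\ref{gap}) is at least $\min(1+q,g^2)$, by Eq.~(\ref{negative}). Therefore
\begin{equation}\label{caseI}
\min_Z m(Z)^2\sim g^2e^{-1}\sqrt{2\pi N}\,\frac{q}{(1+q)^{N+1}} .
\end{equation}
The lightest massive fermion is exponentially light, however large the fixed bulk mass may be.

\subsection{Case II: one neutral fermion, $q=0$}

The diamagnetic inequality and $B>0$ give $\lambda(-1,g^2)\ge\lambda(0,g^2)$, so
$m_N^2=\lambda_N(0,g^2)$. Let $R=2\sqrt N$. The ground state $f$ is radial and non-increasing,
while $0<B_N\le\frac12$ and $\int B_N=\frac12\pi R^2$. Hence
$\int|\phi_N|^2f^2\ge\int_{r>R}f^2$. So $m_N^2$ is at least the lowest level of a circular well of
radius $R$ and depth $g^2$.

Let $j\approx2.405$ be the first zero of the Bessel function $J_0$. Put $m_0=(R/j+1/g)^{-1}$ and
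$\alpha=(g^2-m_0^2)^{1/2}$. Consider the positive function equal to $J_0(m_0r)$ for $r\le R$ and
to $J_0(m_0R)e^{-\alpha(r-R)}$ for $r\ge R$. It is a supersolution for the well at the level
$m_0^2$, provided that
\begin{equation}\label{match}
m_0J_1(m_0R)\le\alpha J_0(m_0R).
\end{equation}
On $[0,j]$ the function $J_0$ is first concave and then convex, and $jJ_1(j)>1$. It therefore
lies above its chord $1-x/j$, which gives $J_0(m_0R)\ge m_0/g$. Together with $J_0^2+J_1^2\le1$,
this implies Eq.~(\ref{match}). A positive supersolution bounds the spectrum from below, so
$m_N\ge m_0$.

For an upper bound take the lowest Dirichlet mode of the disc $y<y_1$. By Eq.~(\ref{core}),
$m_N^2\le j^2/(4y_1)+g^2\exp(-N^{1/5}/2)$. We conclude that
\begin{equation}\label{caseII}
m(Z)\ge\Big(\frac{2\sqrt N}{j}+\frac1g\Big)^{-1}\quad\text{for all $N$ and $Z$},\qquad
\min_Zm(Z)\sim\frac{j}{2\sqrt N}.
\end{equation}
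For $g=1$ these statements also hold for the lowest shape-mode frequency.

\subsection{Case III: charges of opposite sign, $-\frac12\le q<0$}

Both charges in Eq.~(\ref{gap}) are now negative, and $1+q\ge|q|$. Equation (\ref{negative}) gives
\begin{equation}\label{caseIII}
m(Z)^2\ge\min(|q|,g^2)\qquad\text{for all $N$ and $Z$}.
\end{equation}
For $g^2\le|q|$ this is an equality. Let $g^2>|q|$. If $q=-\frac12$, the two levels in
Eq.~(\ref{gap}) are equal. If $q>-\frac12$, the second is at least $\min(1+q,g^2)>|q|$. In either
case Eqs.~(\ref{negative}) and (\ref{asym}) yield
\begin{equation}
\min_Zm(Z)^2-|q|\sim(g^2-|q|)\,e^{-1}\sqrt{2\pi N}\,\frac{|q|}{(1+|q|)^{N+1}} .
\end{equation}
Thus Eq.~(\ref{caseIII}) is the best bound that is independent of $N$. This case includes the
axial charges $\pm\frac12$.

\section{Conclusion}

On any self-dual $N$-vortex in 5+1 dimensions, the $N$ chiral zero modes are separated from the
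massive fermions by a gap which is smallest for coincident vortices. The separation of scales
assumed in Ref.~\cite{wang} therefore holds uniformly in the vortex positions. It is also uniform
in $N$ if and only if the two fermion charges have opposite signs. Otherwise the minimal gap
closes at the rates (\ref{caseI}) and (\ref{caseII}). The phase discussed in Ref.~\cite{wang} for
special backgrounds has a gauge-invariant counterpart in general ones: it is the holonomy
$e^{2\pi iq\nu}$ of the normalizable zero modes, up to an exponentially small error. Our proofs
use critical coupling and a flat extra space, and they treat the vortex as a fixed classical
background.

\end{document}
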